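\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hX}{\hat{X}}
\newcommand{\Mbar}{\overline{\cM}}
\newcommand{\olog}{\omega_{\log}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

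\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Remodeling for gauged linear sigma models]{The remodeling conjecture for toric Calabi-Yau gauged linear sigma models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35, Secondary 14J33}

\begin{abstract}
The remodeling theorem of Fang, Liu and Zong computes the Gromov-Witten invariants of a semi-projective toric Calabi-Yau 3-orbifold by topological recursion on its mirror curve, for the symplectic form $d\log X\wedge d\log Y$. We extend it to the gauged linear sigma model with an arbitrary R-charge $\rho\in\bZ^3$. In the open and in the closed sector, and for every stable topology, the R-charge changes only the function $y$ of the spectral curve. The charges $(\rho_1,\rho_2,0)$ give all the forms $X^{\rho_1}Y^{\rho_2}d\log X\wedge d\log Y$, and the Landau-Ginzburg charges $(\rho_1,\rho_2,1)$ give the Poincar\'e residues. After adding a superpotential we obtain, for every Newton polygon, an A-model whose potentials in genus $g\geq2$ are the original Eynard-Orantin free energies of the plane curve for the form $dX\wedge dY$, up to a sign and an explicit term.
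\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The topological recursion \cite{EO07} attaches differentials $\omega_{g,n}$ and free energies to a curve carrying two functions $x,y$ and a Bergman kernel. It was designed for algebraic curves in the plane, with the symplectic form $dX\wedge dY$. Its application to mirror symmetry uses the form $d\log X\wedge d\log Y$ instead. We show that both forms occur in one family of mirror theorems. On the A-model side the parameter of the family is the R-charge.

\subsubsection{The remodeling theorem}
Let $\cX$ be a semi-projective toric Calabi-Yau 3-orbifold, with mirror curve $C_q=\{H(X,Y,q)=0\}\subset(\bC^*)^2$. Bouchard, Klemm, Mari\~no and Pasquetti \cite{BKMP09,BKMP10} conjectured that the recursion for
\begin{equation}\label{eqn:xy}
\hx=-u_1\log X-u_2\log Y,\qquad \hy=-u_1^{-1}\log Y
\end{equation}
computes the open and closed Gromov-Witten invariants of $\cX$. Eynard and Orantin \cite{EO15} treated smooth $\cX$, and Fang, Liu and Zong \cite{FLZ} proved the conjecture for orbifolds. Fang, Liu, Yu and Zong have since added descendants \cite{FLYZ1} and arbitrary collections of inner and outer branes \cite{FLYZ2}, and have derived the crepant transformation conjecture and the holomorphic anomaly equations \cite{FLYZ3}. A non-toric quotient is treated in \cite{FLM}. In all these results the A-model counts maps to the target, and $y$ is a logarithm.

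\subsubsection{R-charges}
The orbifold $\cX$ is a phase of a gauged linear sigma model (GLSM) \cite{Wi}. Such a model has one more discrete datum, an integer $s_l$ for each homogeneous coordinate $z_l$, called its R-charge. On the source curve, $z_l$ becomes a section of $L_l\otimes\olog^{s_l}$ rather than of $L_l$. Gromov-Witten theory corresponds to $s=0$. A superpotential can be turned on only when $s\neq0$. Fan, Jarvis and Ruan \cite{FJR} constructed the moduli spaces for general $s$.

Physical arguments predict that the R-charge multiplies the volume form of the mirror Landau-Ginzburg model by a monomial \cite{HV,NS}; for genus zero see \cite{AL}. Twists by $\olog$ are known to alter the translation in Givental's formalism, for example in the work on the quintic \cite{CGL}. The closest result that we know of on the side of topological recursion concerns a single field: by \cite{LPSZ}, Chiodo's classes for $r$-th roots of $\olog^s$ are governed by the curve $x=\log z-z^r$, $y=z^s$.

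\subsection{Statement of the main results and outline of the proof}
Let $b_1,\dots,b_r\in\bZ^2\times\{1\}$ be the lattice points of the toric polygon $P$ of $\cX$. For $s\in\bZ^r$ put
$$
\rho=(\rho_1,\rho_2,\rho_3)=\sum_l s_lb_l .
$$
In Section \ref{sec:A} we define the open and closed potentials $F^s_{g,n}$ and $F^s_g$ of the GLSM. In Section \ref{sec:LG} we define an explicit function $y^s$ near the ramification points of $\hx$. It equals $\hy$ when $s=0$. Up to a monomial in $q$ and a sign, it is given for $\rho_3=0$ by
$$
d\hx\wedge dy^s=X^{\rho_1}Y^{\rho_2}\,\frac{dX}{X}\wedge\frac{dY}{Y},
$$
and for $\rho_3=1$ by
$$
dy^s=\Res_{H=0}\ \frac{X^{\rho_1}Y^{\rho_2}}{H}\,\frac{dX}{X}\wedge\frac{dY}{Y}.
$$
Let $\check F_{g,n}[y]$ and $\check F_g[y]$ be the B-model potentials of \cite{FLZ} with $\hy$ replaced by $y$.

\medskip
\paragraph{\bf Theorem \ref{thm:main} (remodeling for arbitrary R-charge)}
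{\it For every semi-projective toric Calabi-Yau 3-orbifold, every outer Aganagic-Vafa brane with generic framing, and every $s\in\bZ^r$,
\begin{align*}
\check F_{g,n}[y^s](q;\hX_1,\dots,\hX_n)&=(-1)^{g-1+n}F^s_{g,n}(q;\hX_1,\dots,\hX_n),\\
\check F_g[y^s](q)&=(-1)^{g-1}F^s_g(q),
\end{align*}
where $n>0$ and $2g-2+n>0$ in the first line, and $g\geq2$ in the second.}
\medskip

No mirror map appears, because we use quasimap stability. For $s=0$ the mirror map is the wall-crossing between quasimaps and stable maps \cite{CCK,CK,Zh}, and the statement becomes the stable part of the main theorem of \cite{FLZ}.

The form $dX\wedge dY$ corresponds to $\rho=(1,1,0)$. To reach the original recursion of \cite{EO07} one must also project to the $X$-axis, that is, put $u_2=0$. This framing is usually not generic, and $F^s_g$ need not be defined there. But exactly at this framing the model has an invariant monomial superpotential $\cW$. Let $F^{\cW}_g(q)$ be the resulting potential. Its coefficients are rational numbers.

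\medskip
\paragraph{\bf Theorem \ref{thm:plane} (remodeling for plane curves, case $\rho_1=1$)}
{\it Let $P$ be any lattice polygon, and let $\cX$ be smooth with polygon $P$. Let $F_g^{\mathrm{EO}}$ be the Eynard-Orantin free energy of the curve $H(X,Y,q)=0$ with $\omega_{0,1}=YdX$. For $g\geq2$,
$$
(-1)^{g-1}F_g^{\cW}(q)=F_g^{\mathrm{EO}}(q)+\chi(\cM_g)\sum_\nu t_\nu^{2-2g},
$$
where the $t_\nu$ are the residues of $YdX$ at the points with $Y=\infty$, $X\neq0,\infty$.}
\medskip

The last sum is empty if $H$ is monic in $Y$, for instance for plane curves of a given degree. The same theorem covers the Seiberg-Witten differential $Yd\log X$.

The proof starts from the fact that $\olog$ is trivial on a rational curve with two special points. Hence the R-charge is invisible on the chains of rational curves that occur in torus localization. We sum over these chains and over the base points, and obtain a sum over stable graphs whose edges and leaves do not depend on $s$. Its vertices are exponentials of $\kappa$-classes, which we compute in closed form and recognize as oscillatory integrals with a monomial inserted. A dimensional reduction turns these integrals into Laplace transforms of $dy^s$. On the B-model side, $y$ also enters the graph sum only through the vertices. So it remains to compare edges and leaves at $s=0$, where the identities of \cite{FLZ} apply.

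\subsection{Some remarks}
\begin{itemize}
\item We use \cite{FLZ} as an input and do not reprove it. From quasimap wall-crossing we need only genus zero. The organization of the localization sum follows Givental \cite{Gi} and Ciocan-Fontanine--Kim \cite{CK}. The summation over base points is modelled on the calculus of diagonals for stable quotients \cite{PP}.

\item When $\rho_3=1$, the product $z_1\cdots z_r$ is a superpotential invariant under the Calabi-Yau torus. By \cite{CKL}, $F^s_g$ is then the equivariant potential of the Landau-Ginzburg model $(\cX,z_1\cdots z_r)$, which is the proposed mirror of the curve $C_q$ itself \cite{AAK}. If $\rho$ is an interior lattice point of $P$, then $dy^s$ is a holomorphic differential.

\item As in \cite{FLZ}, open invariants are defined by localization. We do not treat the stable map chamber, which in \cite{FJR} requires a good lift. Theorem \ref{thm:plane} is proved only for smooth $\cX$ and in the closed sector. In orbifold phases we expect Witten's spin classes to enter.
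\end{itemize}

\subsection{Overview of the paper}
Section \ref{sec:geom} describes the moduli spaces and their fixed loci. Section \ref{sec:A} defines the invariants and proves the A-model graph sum. Section \ref{sec:LG} contains the dimensional reduction, and Section \ref{sec:B} recalls the B-model graph sum. The two main theorems are proved in Sections \ref{sec:MS} and \ref{sec:plane}.

\section{A-model Geometry}\label{sec:geom}

\subsection{Toric data}
We use the extended stacky fan of \cite[\S2]{FLZ}. Write $b_l=(m_l,n_l,1)\in N=\bZ^3$. Let $\bL$ be the kernel of the surjection $\bZ^r\to N$ defined by the $b_l$. The torus $G=\bL\otimes\bC^*$ acts on the coordinates $z_l$ of $\bC^r$ by characters $D_l$. We have $\cX=[U/G]$, where $U$ is the stable locus of a character $\theta$ in the extended K\"ahler cone.

For a maximal cone $\si$, the index $i$ always runs over its three generators, and the index $j$ over the other $r-3$ lattice points. Write $v=\sum_ic_i(v)b_i$ for $v\in N\otimes\bC$. Then
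\begin{equation}\label{eqn:D}
D_i=-\sum_jc_i(b_j)D_j .
\end{equation}
The fixed point $\fp_\si=\{z_i=0\}$ has stabilizer $G_\si=N/\langle b_i\rangle$. We represent its elements by the vectors $h$ with $0\leq c_i(h)<1$.

Let $\bT'$ be the Calabi-Yau torus, with equivariant parameters $u_1,u_2$. Its tangent weights at $\fp_\si$ are $w_i=c_i(u_1,u_2,0)$. A framing $f=u_2/u_1$ is \emph{generic} if none of these weights vanishes. Let $\bK$ be an algebraic closure of $\bC(u_1,u_2)$, and put
$$
\HH=H^*_{\mathrm{CR},\bT'}(\cX)\otimes\bK,\qquad \Delta_\si=|G_\si|^2w_1w_2w_3 .
$$
A \emph{label} over $\si$ is a homomorphism $\al:N\to\bK^*$ with $\al(b_i)=w_i$. There are $|G_\si|$ of them, and
\begin{equation}\label{eqn:fourier}
\frac1{|G_\si|}\sum_\al\al(v)=
\begin{cases}\prod_iw_i^{c_i(v)}&\text{if $v=0$ in $G_\si$},\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Let $q=(q_1,\dots,q_{r-3})$ be the variables of \cite[\S3.9]{FLZ}. For each $\si$ there are nonconstant monomials $Q^\si_j$ in $q$, written $a^\si_j(q)$ there, such that
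$$
q^\beta=\prod_j(Q_j^\si)^{\langle D_j,\beta\rangle},\qquad\beta\in\bL_\bQ .
$$
Put $Q_i^\si=1$. Let $\si_0$ be the cone adjacent to the brane, and put $Q_l=Q_l^{\si_0}$. The mirror curve is defined by $H=\sum_lQ_lX^{m_l}Y^{n_l}$.

\subsection{Quasimaps with R-charge}
\begin{definition}
Let $s\in\bZ^r$. An \emph{$s$-quasimap} consists of a connected twisted prestable curve $C$ with $n$ markings, a $G$-bundle on $C$ with representable classifying map and associated line bundles $L_l$, and sections
$$
z_l\in H^0(C,L_l\otimes\olog^{s_l}),\qquad l=1,\dots,r.
$$
We require that $z$ lies in $U$ outside finitely many \emph{base points}, none of which is a node or a marking, and that $\olog\otimes L_\theta^{\epsilon}$ is ample for all small $\epsilon>0$. The degree $\beta$ is given by $\langle D_l,\beta\rangle=\deg L_l$.
\end{definition}

These objects form a separated Deligne-Mumford stack $\cQ=\cQ^s_{g,n}(\beta)$ of finite type. The substack of those that land in a closed torus-invariant subvariety of $\bC^r$ with proper GIT quotient is proper. Both facts are proved in \cite[\S5]{FJR}, for $\epsilon=0+$. (To meet the conventions there for every $s$, add a $G$-invariant coordinate of R-charge one and restrict to its zero locus.) The stack $\cQ$ has the perfect obstruction theory $(R\pi_*\bigoplus_lL_l\otimes\olog^{s_l})^\vee$ relative to the smooth stack of curves with a $G$-bundle. We normalize the virtual class at orbifold markings as in Gromov-Witten theory.

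The residue trivializes $\olog$ at a marking, so there are evaluation maps to the inertia stack of $\cX$. Let $\psi_a$ be the cotangent class of the coarse curve at the $a$-th marking.

By stability, $\olog$ has nonnegative degree on each component of $C$. We call a component \emph{stable} if this degree is positive. If $2g-2+n>0$, every other component is a \emph{bridge}, that is, a rational curve with two special points. On a chain of bridges the residue at one end trivializes $\olog$. Therefore:
\begin{equation}\label{eqn:bridge}
\text{on a chain of bridges, $s$-quasimaps are ordinary quasimaps.}
\end{equation}
The two ends give trivializations that differ by a sign. This sign acts through the dense torus of $\cX$, so it has no effect on cohomology.

\subsection{Fixed loci}\label{sec:fixed}
Consider a $\bT'$-fixed $s$-quasimap. A stable component has finitely many automorphisms as a pointed curve, so it is contracted to some $\fp_\si$. A bridge is either contracted or covers an invariant curve. So the fixed loci are indexed by the usual localization graphs, with a vertex for each maximal connected contracted subcurve. By \eqref{eqn:bridge}, the covers and their nodes contribute factors that do not depend on $s$.

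Take a contracted subcurve at $\fp_\si$, of genus $g$ with $n$ special points. There $z_i=0$, and $z_j$ vanishes on a divisor of some degree $d_j$, so
$$
L_j\cong\mathcal O(\operatorname{div}z_j)\otimes\olog^{-s_j}.
$$
Order the zeros, and put $b_x=b_j$ for a zero $x$ of $z_j$. The pointed curve then lies in the Hassett space $\Mbar_{g,n|d}$, where the \emph{light} points $x$ may collide with each other but avoid the nodes and the special points. The map $(D_j):G\to(\bC^*)^{r-3}$ is an isogeny with kernel $G_\si$, so the choice of the $G$-bundle is the choice of a root. Let $K=c_1(\olog)$ on the universal curve. By \eqref{eqn:D}, the bundles $N_i=L_i\otimes\olog^{s_i}$ have rational Chern classes
\begin{equation}\label{eqn:lambda}
\lambda_i=c_i(\rho)K-\sum_xc_i(b_x)[x].
\end{equation}
Roots with monodromies $h_1,\dots,h_n\in G_\si$ exist if and only if
\begin{equation}\label{eqn:selection}
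\nu=(2g-2+n)\rho-\sum_xb_x-\sum_ah_a
\end{equation}
vanishes in $G_\si$. In that case they form a smooth proper stack of degree $|G_\si|^{2g-1}$ over $\Mbar_{g,n|d}$. The fixed part of the obstruction theory gives its fundamental class. The moving part is $\bigoplus_iR\pi_*N_i$, whose $i$-th summand has weight $w_i$ and rank $1-g+c_i(\nu)$. The subcurve contributes to $q^\beta$ the factor
\begin{equation}\label{eqn:degree}
\prod_j(Q_j^\si)^{d_j-s_j(2g-2+n)} .
\end{equation}
Every light point and every cover contributes a nonconstant monomial. So for a given topology the powers of $q$ are bounded below, and each power involves finitely many fixed loci.

\section{A-model Topological Strings}\label{sec:A}

\subsection{The potentials}
Let $2g-2+n>0$, and let $\st$ denote stabilization maps to $\Mbar_{g,n}$. For $\gamma_a\in\HH[\psi]$ define
$$
\Omega^s_{g,n}(\gamma_1,\dots,\gamma_n)=\sum_\beta q^\beta\,\st_*\left(\frac{\prod_a\mathrm{ev}_a^*\gamma_a(\psi_a)}{e_{\bT'}(N^\vir)}\cap[\cQ^s_{g,n}(\beta)^{\bT'}]^\vir\right).
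$$
This is a Laurent series in $q$ with coefficients in $H^*(\Mbar_{g,n};\bK)$. For $g\geq2$ put $F^s_g=\int_{\Mbar_g}\Omega^s_{g,0}$.

In \cite[\S3.13]{FLZ} the open Gromov-Witten potential is expressed as a descendant correlator. Each boundary circle becomes the insertion
$$
\sd(X;\psi)=\sum_{k\geq0}\sum_{\gamma\in G_{\si_0}^*}\widetilde\xi^{\gamma}_k(X)\,\phi_{\si_0,\gamma}\,\psi^k ,
$$
which is made of disk factors and is supported at $\fp_{\si_0}$. Since $\olog$ is trivial on a disk marked at its center, we use the same insertion for every $s$. We define
$$
F^s_{g,n}(q;\hX_1,\dots,\hX_n)=\int_{\Mbar_{g,n}}\Omega^s_{g,n}\bigl(\sd(\hX_1;\psi),\dots,\sd(\hX_n;\psi)\bigr)
$$
at $(u_1,u_2)=(1,f)$. The sums over $k$ will affect only leaves that are independent of $s$, so they have the same meaning as in \cite{FLZ}.

\subsection{Summation over base points}
Fix a label $\al$ over $\si$. Let $B_m$ be the Bernoulli polynomials, and put
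\begin{gather*}
\sG(c,t)=\exp\sum_{m\geq1}\frac{(-1)^{m+1}B_{m+1}(c)}{m(m+1)}t^m,\qquad
M_\al(v;z)=\frac{\al(v)}{\sqrt{\Delta_\si}}\prod_i\sG\Bigl(c_i(v),\frac z{w_i}\Bigr),\\
I^s_\al(z)=\prod_j(Q_j^\si)^{s_j}\sum_{d}\ \prod_j\frac{(-Q^\si_j/z)^{d_j}}{d_j!}\ M_\al\Bigl(\rho+\sum_jd_jb_j;z\Bigr).
\end{gather*}
Let $\kappa_k=\pi_*K^{k+1}$. For a series $A(z)=A(0)\exp\sum_{k\geq1}a_kz^k$ define a class on $\Mbar_{g,n}$ by
$$
A^{-\kappa}=A(0)^{-(2g-2+n)}\exp\Bigl(-\sum_{k\geq1}a_k\kappa_k\Bigr).
$$
On $\Mbar_{g,n|d}$ consider the classes
\begin{align*}
\Theta_d&=\exp\sum_i\sum_{m\geq1}\frac{(-1)^m(m-1)!}{w_i^m}\,\pi_*\Bigl[\frac{e^{\lambda_i}K}{e^K-1}\Bigr]_{m+1},\\
V^s_{\al,d}&=\Bigl(\frac{\al(\rho)\prod_j(Q_j^\si)^{s_j}}{\sqrt{\Delta_\si}}\Bigr)^{-(2g-2+n)}\prod_j\frac{(Q_j^\si\al(b_j))^{d_j}}{d_j!}\ \Theta_d ,
\end{align*}
where $[\ ]_{m+1}$ is the part of codimension $m+1$. We write $[\ ]_+$ for the part of a series with nonnegative exponents.

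\begin{lemma}\label{lm:vertex}
We have $I^s_\al(z)=e^{-U_\al/z}A^s_\al(z)$. Here $U_\al\in\bK[\![q]\!]$ is independent of $s$ and vanishes at $q=0$, and $A^s_\al$ is a Laurent monomial in $q$ times a unit of $\bK[\![q,z]\!]$. If $2g-2+n>0$, then
$$
\sum_d\st_*\Bigl(V^s_{\al,d}\prod_a\psi_a^{k_a}\Bigr)=(A^s_\al)^{-\kappa}\prod_a\bigl[\psi_a^{k_a}e^{U_\al/\psi_a}\bigr]_+ .
$$
\end{lemma}

\begin{proof}
A light point satisfies $[x]^2=-K[x]$, so
$$
e^{\lambda_i}=e^{c_i(\rho)K}\prod_x\Bigl(1-[x]\,\frac{e^{c_i(b_x)K}-1}{K}\Bigr).
$$
For a nonempty set $J$ of light points, let $\sD_J$ be the class of the locus where they coincide, and let $K_J$ be the class $K$ at the common point. Expanding the product gives
$$
\Theta_d=\Bigl(\prod_i\sG(c_i(\rho),z/w_i)\Bigr)^{-\kappa}\Lambda_d,\qquad
\Lambda_d=\exp\sum_{J}\sD_J\,\eta_J(K_J).
$$
The series $\eta_J$ depends on $J$ only through the vectors $b_x$, $x\in J$. The charge enters it only through $e^{c_i(\rho)K}$, so $\eta_J(0)$ is independent of $s$.

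If $J$ meets $J'$, then $\sD_J\sD_{J'}=(-K_J)^{|J\cap J'|-1}\sD_{J\cup J'}$. Expand the exponential and group overlapping sets together. This gives a sum over set partitions of the light points,
\begin{equation}\label{eqn:cluster}
\Lambda_d=\sum_{\Pi}\prod_{J\in\Pi}\sD_J\,\varphi_J(K_J),
\end{equation}
where the power series $\varphi_J$ have the two properties just noted for $\eta_J$. Write $\varphi_d$ for $\varphi_J$ when $J$ contains $d_j$ zeros of $z_j$, and put
$$
\varphi(z)=\sum_{d\neq0}\prod_j\frac{(Q^\si_j\al(b_j))^{d_j}}{d_j!}\,\varphi_d(z).
$$

The substitution $\sD_J\mapsto(-z)^{|J|-1}$, $K_J\mapsto z$ respects the relations used to derive \eqref{eqn:cluster}. Put $c=c_i(\rho)$ and $c'=c_i(\rho+\sum_xb_x)$. The substitution sends the terms of $\pi_*(e^{\lambda_i}K/(e^K-1))$ with $J\neq\emptyset$ to
$$
-\frac{e^{c'z}-e^{cz}}{e^z-1}=-\sum_{m\geq0}\frac{B_{m+1}(c')-B_{m+1}(c)}{(m+1)!}z^m .
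$$
So \eqref{eqn:cluster} becomes
$$
\prod_i\frac{\sG(c_i(\rho+\sum_xb_x),z/w_i)}{\sG(c_i(\rho),z/w_i)}=\sum_\Pi\prod_{J\in\Pi}(-z)^{|J|-1}\varphi_J(z).
$$
By the exponential formula,
$$
I^s_\al(z)=\prod_j(Q_j^\si)^{s_j}\,M_\al(\rho;z)\,e^{-\varphi(z)/z}.
$$
This proves the first assertion, with $U_\al=\varphi(0)$.

The locus in \eqref{eqn:cluster} defined by a partition with $m$ blocks is a Hassett space with $m$ light points. It therefore remains to compute
$$
\sum_{m\geq0}\frac1{m!}\,\st_*\Bigl(\prod_{x=1}^m\varphi(K_x)\prod_a\psi_a^{k_a}\Bigr).
$$
Forget the light points one at a time. Only bridges are contracted, so the $\kappa_k$ and the remaining $K_x$ are pullbacks. The class $\psi_a$ differs from its pullback by the divisor on which the forgotten point $x$ is alone with the $a$-th point on a bridge. Both $K_x$ and $\psi_a$ vanish on this divisor. Hence $K_x^{k+1}$ pushes forward to multiplication by $\kappa_k$ for $k\geq0$, where $\kappa_0=2g-2+n$. The constant term $\varphi(0)$ acts as in the string equation, by lowering one exponent $k_a$. The sum over $m$ exponentiates these commuting operations, which gives the formula.
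\end{proof}

\subsection{The A-model graph sum}
Let $\Gamma$ run over the stable graphs of type $(g,n)$ with a label $\al(v)$ at each vertex. Let $\xi_\Gamma$ be the gluing map to $\Mbar_{g,n}$.

\begin{proposition}\label{prop:Agraph}
There are series $E_{\al\al'}(z,z')\in\bK[\![q,z,z']\!]$ and $\ell_\al(\gamma;z)\in\bK[\![q,z]\!]$, the latter linear in $\gamma\in\HH[\psi]$, which do not depend on $s$, $g$ or $n$, such that
\begin{multline}\label{eqn:Agraph}
\Omega^s_{g,n}(\gamma_1,\dots,\gamma_n)\\
=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Bigl(\prod_v(A^s_{\al(v)})^{-\kappa}\prod_{\mathrm{edges}}E_{\al\al'}(\psi,\psi')\prod_a\ell_{\al}(\gamma_a;\psi_a)\Bigr).
\end{multline}
Each half-edge and leaf carries the label of its vertex. Moreover:
\begin{enumerate}
\item If $\al$ lies over $\si$ and $\gamma|_{\fp_\si}=\sum_h\gamma_h(\psi)\mathbf 1_h$, then
$$
\ell_\al(\gamma;z)=\Bigl[e^{U_\al/z}\sum_h\gamma_h(z)M_\al(h;z)\Bigr]_++\ell'_\al(\gamma;z),
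$$
where $\ell'_\al$ vanishes at $q=0$. For each order in $q$ there is a nonzero polynomial $p$ such that, to this order, $\ell'_\al(\gamma;z)=0$ whenever $p(\psi)$ divides $\gamma$.
\item Fix a set of maximal cones. The graphs with no vertex labelled over these cones add up to the contribution of the fixed loci with no stable component at the corresponding fixed points.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a contracted subcurve as in Section \ref{sec:fixed}. For a complex $V$ of weight $w$,
$$
e_{\bT'}(V)^{-1}=w^{-\operatorname{rk}V}\exp\sum_{m\geq1}(-1)^m(m-1)!\,w^{-m}\operatorname{ch}_m(V).
$$
Grothendieck-Riemann-Roch for the universal twisted curve \cite{Ch} gives
$$
\operatorname{ch}_m(R\pi_*N_i)=\pi_*\Bigl[\frac{e^{\lambda_i}K}{e^K-1}\Bigr]_{m+1}-\sum_a\frac{B_{m+1}(c_i(h_a))}{(m+1)!}\psi_a^m+(\text{nodal term}).
$$
The class $\lambda_i$ vanishes along the nodes. So the nodal term depends only on the monodromy at the node and on its two cotangent classes.

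The first term is additive over the components on every boundary stratum. Exponentiating, as in \cite[Corollary 4]{JPPZ}, gives a sum over the boundary strata of $\Mbar_{g,n|d}$ with monodromies on the half-edges. Each vertex of a stratum carries its own class $\Theta$. Each node carries a series in its two cotangent classes, which depends only on $\si$ and on the monodromy. The degree of the root stack and the ranks factor over the vertices, up to constants of the same kind at the nodes. By \eqref{eqn:fourier} and \eqref{eqn:selection}, their product at a vertex of genus $g$ is
$$
\Delta_\si^{g-1}\sum_\al\al(-\nu)=\Delta_\si^{g-1}\sum_\al\al(\rho)^{-(2g-2+n)}\prod_x\al(b_x)\prod_a\al(h_a).
$$
Now include \eqref{eqn:degree} and divide by the orderings of the light points. A vertex with label $\al$ then carries $V^s_{\al,d}$, and a special point with monodromy $h$ carries $M_\al(h;\psi)$.

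Thus the whole localization sum is a sum over labelled prestable graphs, in which $s$ occurs only in the classes $V^s_{\al,d}$. At a vertex of type $(0,2)$ we have $K=0$ and $2g-2+n=0$, so $s$ does not occur there either. Let $\Gamma$ be the stabilization of the graph. Over an edge or a leaf of $\Gamma$ lies a chain, possibly empty, of covers and of vertices of type $(0,2)$. Sum over these chains and integrate over their moduli. At each order in $q$ the sum is finite. The result is a series in the cotangent classes at the stable ends of the chain, and it does not depend on $s$ or on the rest of the graph. Applying Lemma \ref{lm:vertex} at each stable vertex gives \eqref{eqn:Agraph} and (2).

The first term in (1) comes from the empty chain. On any other chain, the cotangent class at the marking is a constant if the marking lies on a cover, and is nilpotent otherwise. So one polynomial annihilates finitely many such terms.
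\end{proof}

\section{The Landau-Ginzburg Mirror and the Mirror Curve}\label{sec:LG}

\subsection{Oscillatory integrals}
The equivariant Landau-Ginzburg mirror is
$$
W=HZ+\hx=\sum_l\xi_l+\hx,\qquad\xi_l=Q_lX^{m_l}Y^{n_l}Z ,
$$
with the volume form $\Omega=d\log X\wedge d\log Y\wedge d\log Z$. Put
$$
\xi^s=\prod_l\xi_l^{s_l}=\mu Z^{\rho_3},\qquad\mu=X^{\rho_1}Y^{\rho_2}\prod_lQ_l^{s_l}.
$$
Given $\si$, rescale the characters of $(\bC^*)^3$ by powers of $q$, to functions $\chi^v$ with $\xi_l=Q^\si_l\chi^{b_l}$. Up to a constant,
\begin{equation}\label{eqn:Wsigma}
W=\sum_i(\xi_i-w_i\log\xi_i)+\sum_jQ_j^\si\chi^{b_j}.
\end{equation}
At $q=0$ the critical points are given by $\chi^v=\al(v)$, for the labels $\al$ over $\si$. They deform to the critical points $p_\al$ of $W$. These project bijectively to the zeros of $d\hx$ on $C_q$ \cite[\S4.6]{FLZ}, which we also call $p_\al$. The symbol $\int_\al$ denotes the formal stationary phase expansion at $p_\al$.

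\begin{lemma}\label{lm:stationary}
For a choice of orientation independent of $s$,
$$
A^s_\al(z)=(2\pi z)^{-3/2}e^{W(p_\al)/z}\int_\al\xi^se^{-W/z}\,\Omega .
$$
\end{lemma}

\begin{proof}
Modulo any power of the ideal $(q)$, the displacement of the critical point is nilpotent. So we may expand the exponential of the last sum in \eqref{eqn:Wsigma} and integrate term by term at the unperturbed point. We have $\Omega=\pm|G_\si|^{-1}\bigwedge_id\log\xi_i$. Each term is a product of three Gamma integrals, and Stirling's formula gives
$$
\int\xi^{c+w/z}e^{-\xi/z}\,\frac{d\xi}\xi\sim e^{-(w-w\log w)/z}\sqrt{\frac{2\pi z}w}\;w^c\,\sG(c,z/w).
$$
So the right side of the lemma is $I^s_\al(z)$ times a factor $e^{U/z}$, for some series $U$ in $q$. It is a power series in $z$ with nonzero constant term, which forces $U=U_\al$.
\end{proof}

\subsection{Dimensional reduction}
Use $(\hx,\hy)$ as local coordinates on $(\bC^*)^2$. Write $\partial_x,\partial_y$ for the partial derivatives, and $d/d\hx$ for the derivative along the curve.

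\begin{definition}\label{def:y}
Put $c=\rho_3$. Near each $p_\al$ define a function $y^s$ on $C_q$ by
\begin{align*}
y^s&=\Bigl(\frac d{d\hx}\Bigr)^{-c}\Bigl(\partial_y^{-1}\frac{(-H)^{-c}\mu}{(-c)!}\Bigr)\Big|_{C_q}&&\text{if }c\leq0,\\
\Bigl(\frac d{d\hx}\Bigr)^{c}y^s&=\Bigl(\frac1{\partial_yH}\,\partial_y\Bigr)^{c-1}\frac{\mu}{\partial_yH}\,\Big|_{C_q}&&\text{if }c\geq1 .
\end{align*}
\end{definition}

This determines $y^s$ up to a holomorphic function of $\hx$, which affects nothing below. We have $y^0=\hy$. If $c=0$ and $\rho\neq0$, then $y^s=\mu/(\rho_1u_2-\rho_2u_1)$ when the denominator is nonzero. If $c=1$, then $dy^s=\mu\,d\hx/\partial_yH$ is a Poincar\'e residue.

For a holomorphic germ $y$ at $p_\al$ put
$$
\check A_\al[y](z)=\frac{e^{\hx(p_\al)/z}}{\sqrt{-2\pi z}}\int_\al e^{-\hx/z}\,dy .
$$

\begin{lemma}\label{lm:reduction}
The germ $y^s$ is holomorphic, and $\check A_\al[y^s]=\pm A^s_\al$, with a sign independent of $s$. In particular $dy^s(p_\al)\neq0$ if the $q_a$ are small and nonzero.
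\end{lemma}

\begin{proof}
Fix $\mu$ and let $c$ vary. Replace $H$ by $H+t$, and let $y_c$ be the resulting germ on the curve $H+t=0$. On the restriction of a function of $(\hx,\hy,t)$ to this curve, the derivative in $t$ at fixed $\hx$ acts as $\partial_t-(\partial_yH)^{-1}\partial_y$. So the constants of integration can be chosen such that
\begin{equation}\label{eqn:ladder}
\frac{dy_{c+1}}{d\hx}=-\frac{\partial y_c}{\partial t}\Big|_{\hx}\qquad(c\in\bZ).
\end{equation}
If $y_c$ is holomorphic, so is the 1-form $(\partial y_c/\partial t)|_{\hx}\,d\hx$. This proves holomorphy for $c\geq0$. For $c<0$ we may replace $d/d\hx$ by $\partial_x$ in the definition, because the other terms are divisible by $H+t$.

Put
$$
J_c=\int_\al\mu Z^ce^{-(W+tZ)/z}\,\Omega,\qquad J'_c=\int_\al e^{-\hx/z}dy_c=\frac1z\int_\al e^{-\hx/z}y_c\,d\hx .
$$
Clearly $-z\partial_tJ_c=J_{c+1}$. By \eqref{eqn:ladder}, also $-z\partial_tJ'_c=J'_{c+1}$.

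We compute $J_1$ directly. Since $\partial_xH\neq0$ at $p_\al$, we may use $H'=H+t$ and $\hy$ as coordinates. Write $\hx=\hx|_{H'=0}+H'g(H',\hy)$ and $Z'=Z+g$. The phase becomes $H'Z'+\hx|_{H'=0}$, and
$$
\mu Z\,\Omega=\frac{\mu}{\partial_xH}\,dH'\wedge d\hy\wedge dZ' .
$$
The amplitude does not depend on $Z'$. So the Gaussian integral over $(H',Z')$ restricts it to $H'=0$ and multiplies it by $\pm2\pi\sqrt{-1}\,z$. On the curve, $d\hy/\partial_xH=-d\hx/\partial_yH$. Hence
$$
J_c=\pm2\pi\sqrt{-1}\,z\,J_c'
$$
for $c=1$. The operator $-z\partial_t$ is injective on these expansions, since it multiplies the leading term by the value of $Z$ at the critical point. So the identity holds for all $c$, with one sign. Lemma \ref{lm:stationary} completes the proof.
\end{proof}

\section{B-model Topological Strings}\label{sec:B}

Let $B$ be the Bergman kernel of the compactified mirror curve, normalized on the $A$-cycles of \cite[\S5.9]{FLZ}. Let $y$ be a holomorphic germ at each $p_\al$, with $dy(p_\al)\neq0$. Put $\omega_{0,1}=yd\hx$ and $\omega_{0,2}=B$. Let $p\mapsto\bar p$ be the local involution of $\hx$. The recursion is
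\begin{multline*}
\omega_{g,n+1}(p_0,p_I)=\sum_\al\Res_{p\to p_\al}\frac{\int_{\bar p}^{p}B(p_0,\cdot)}{2(y(p)-y(\bar p))d\hx(p)}\\
\cdot\Bigl(\omega_{g-1,n+2}(p,\bar p,p_I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(p,p_{I_1})\,\omega_{g_2,|I_2|+1}(\bar p,p_{I_2})\Bigr),
\end{multline*}
where terms containing $\omega_{0,1}$ are omitted. We have oriented the integral to agree with the graph weights of \cite[\S6.3]{FLZ}. The opposite orientation multiplies $\omega_{g,n}$ by $(-1)^n$.

The open potential $\check F_{g,n}[y]$ is the $n$-fold primitive of $\omega_{g,n}$, expanded in $\hX=e^{-\hx}$ at the punctures of the brane, exactly as in \cite[\S6.4]{FLZ}. For $g\geq2$,
$$
\check F_g[y]=\frac1{2-2g}\sum_\al\Res_{p\to p_\al}\omega_{g,1}(p)\int^pyd\hx .
$$

\begin{theorem}[{\cite{Ey,DOSS}}]\label{thm:Bgraph}
There are edge weights $\check E_{\al\al'}$ and leaf weights $\check\ell_\al$, independent of $y$, such that for $n\geq0$ and $2g-2+n>0$
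\begin{multline*}
(-1)^{g-1}\check F_{g,n}[y]\\
=\sum_\Gamma\frac1{|\Aut\Gamma|}\int_{\Mbar_{g,n}}\xi_{\Gamma*}\Bigl(\prod_v\check A_{\al(v)}[y]^{-\kappa}\prod_{\mathrm{edges}}\check E_{\al\al'}(\psi,\psi')\prod_a\check\ell_\al(\hX_a;\psi_a)\Bigr),
\end{multline*}
where $\check F_{g,0}=\check F_g$. If residues are taken at only some of the $p_\al$, the same formula holds with the labels restricted accordingly.
\end{theorem}

In \cite[\S6.3]{FLZ} this is written with dilaton leaves of weight $-[z^{k-1}]\check A_\al[y]$, $k\geq2$. Summing over them gives the $\kappa$-classes. For $n=0$, the residue computation of \cite[\S6.5]{FLZ} is valid for any $y$. It expresses $(2-2g)\check F_g$ as the graph sum with one distinguished dilaton leaf, of height $k\geq1$. This is the derivative of the closed graph sum under rescaling of $y$. The closed graph sum is homogeneous of degree $2-2g$ in $y$, so the case $n=0$ follows.

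\section{All Genus Mirror Symmetry}\label{sec:MS}

\subsection{Results at R-charge zero}
Let $\cS(z)$ be the $\cS$-operator of the Gromov-Witten theory of $\cX$ at the point $\boldsymbol\tau(q)$ given by the mirror map. It solves the small quantum differential equation. Let $\sR(z)=\Psi R(z)$, where $R$ is the A-model $R$-matrix. We view $\sR(z)$ as a map to $\HH$ from the space with an orthonormal basis indexed by the idempotents. We use the following facts from \cite{FLZ}.

\begin{enumerate}
\item[(F1)] (\S4.5) Small quantum cohomology is generated in degree two and is isomorphic to the Jacobian ring of $W$. So the idempotents correspond to the $p_\al$. At $q=0$ and over $\si$, the isomorphism sends $\mathbf1_{b_j}$ to $\chi^{b_j}$ for $b_j\in\si$.
\item[(F2)] (\S3.7, \S6.2) The quantum differential equation has a solution $\sR(z)e^{U/z}$ with $U$ diagonal and $\sR$ unitary, the columns of $\sR(0)$ being the normalized idempotents. Any two such $\sR$ differ by a diagonal factor independent of $q$. For the A-model one, $(\sR^{-1}\mathbf1)_\al=M_\al(0;z)$ at $q=0$.
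\item[(F3)] (Theorems 7.1 and 7.2, and the proof of Theorem 7.5) We have $\check A_\al[\hy]=(\sR^{-1}\mathbf1)_\al$ and
\begin{align*}
\check E(z,z')&=\frac{1-\sR(z)^{-1}(\sR(z')^{-1})^{T}}{z+z'},\\
\check\ell_\al(\hX;z)&=-\Bigl(\sR(z)^{-1}\bigl[\cS(z)\,\sd(e^{\tau_0}\hX;z)\bigr]_+\Bigr)_\al .
\end{align*}
Here $\tau_0(q)$ is the $H^0$-component of the equivariant mirror map, and $\hX\mapsto e^{\tau_0}\hX$ is the open mirror map.
\end{enumerate}

For ordinary quasimaps, define $S(z)=1+O(1/z)$ by
$$
(\gamma',S(z)\gamma)=(\gamma',\gamma)+\sum_{\beta\neq0}q^\beta\Bigl\langle\gamma',\frac\gamma{z-\psi}\Bigr\rangle_{0,2,\beta}.
$$
By localization, each coefficient in $q$ is a rational function of $z$. We use two facts about the case $s=0$.

\begin{enumerate}
\item[(Q1)] The virtual classes split at the nodes \cite{CCK}. Hence, as for stable maps \cite{KM}, the classes $\Omega^0_{g,n}$ satisfy the gluing axiom. Also, an insertion $\gamma(\psi)$ may be replaced by the insertion $[S(\bar\psi)\gamma(\bar\psi)]_+$, where $\bar\psi$ is pulled back from $\Mbar_{g,n}$.
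\item[(Q2)] The equivariant genus zero wall-crossing of \cite{CCK} identifies $S$ with the Gromov-Witten $\cS$-operator at the $1/z$ coefficient of the $I$-function. By the string and divisor equations this reads
$$
S(z)=\cS(z)\exp\Bigl(\bigl(\tau_0-\textstyle\sum_a\bar H_a\log q_a\bigr)/z\Bigr),
$$
where the $\bar H_a$ are the equivariant divisor classes of \cite[\S3.9]{FLZ}. They vanish at $\fp_{\si_0}$.
\end{enumerate}

\subsection{Identification of edges and leaves}

\begin{proposition}\label{prop:match}
We have $E=\check E$ and $\ell_\al(\sd(\hX;\psi);z)=-\check\ell_\al(\hX;z)$.
\end{proposition}

\begin{proof}
We may take $s=0$. For $\gamma\in\HH$ let $L(z)\gamma$ be the vector $(\ell_\al(\gamma;z))_\al$, and put $L_0=L|_{q=0}$. By Proposition \ref{prop:Agraph}(1), $L_0$ has one block $(M_\al(h;z))_{\al,h}$ for each $\si$. At $z=0$ this block is a rescaled character table of $G_\si$, so $L$ is invertible.

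Only one-vertex graphs contribute to the restriction of \eqref{eqn:Agraph} to $\cM_{g,2}$. There $\psi_1,\psi_2,\kappa_1,\kappa_2,\dots$ are algebraically independent in a range of degrees that grows with $g$ \cite{Mi,Lo}. So in an identity valid for all $g$ we may set $\psi_2$ and the $\kappa_k$, $k\geq1$, equal to zero. Varying the second insertion in $\HH$ then separates the labels.

Apply this to the second statement of (Q1). We get
\begin{equation}\label{eqn:ancestor}
\ell_\al(\gamma;z)=\bigl(L(z)[S(z)\gamma(z)]_+\bigr)_\al\qquad(\gamma\in\HH[\psi]).
\end{equation}
Next pull \eqref{eqn:Agraph} back to $\cM_{g_1,2}\times\cM_{g_2,2}$ under the gluing map to $\Mbar_{g_1+g_2,2}$. Only the graphs with no edge, or with this one edge, contribute. The normal bundle has class $-\psi-\psi'$. So the gluing axiom gives, in the same way,
\begin{equation}\label{eqn:edge}
1-(z+z')E(z,z')=L(z)L(z')^T .
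\end{equation}
In particular $L$ is unitary.

Fix an order in $q$ and take $p$ as in Proposition \ref{prop:Agraph}(1). Replace $p$ by a multiple, so that $p(z)S(z)$ and $p(z)e^{U_\al/z}$ are polynomials to this order. Insert $p(\psi)\gamma$, with $\gamma\in\HH$, in Proposition \ref{prop:Agraph}(1) and in \eqref{eqn:ancestor}. Neither truncation has any effect. Cancelling $p$ gives
\begin{equation}\label{eqn:birkhoff}
L(z)S(z)=e^{U/z}L_0(z),\qquad U=\operatorname{diag}(U_\al),
\end{equation}
where the coefficients of $S$ are expanded at $z=0$.

The exponential in (Q2) is a scalar on each block of $L_0$. So \eqref{eqn:birkhoff} says that $\cS L_0^{-1}=L^{-1}e^{U'/z}$ with $U'$ diagonal. As $L_0$ is independent of $q$, this is a solution of the quantum differential equation. The leading order of the equation shows that the columns of $L(0)^{-1}$ are common eigenvectors of the quantum product. They are orthonormal, so they are the normalized idempotents.

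At $q=0$, the idempotent in column $\al$ is supported at $\fp_\si$, and $\mathbf1_{b_j}$ acts on it by $\al(b_j)$ for $b_j\in\si$. The lattice points of a lattice triangle generate $N$. So by (F1) this idempotent corresponds to $p_\al$. By (F2), $L$ and $\sR^{-1}$ differ by a constant diagonal factor. At $q=0$ both send $\mathbf1$ to $(M_\al(0;z))_\al$, so $L=\sR^{-1}$.

Now \eqref{eqn:edge} and (F3) give $E=\check E$. On classes supported at $\fp_{\si_0}$, (Q2) reads $S=\cS e^{\tau_0/z}$. The part of $\sd(\hX;z)$ of winding $m$ is a class times $\hX^m/(1-mz)$, and
$$
\Bigl[\frac{e^{\tau_0/z}}{1-mz}\Bigr]_+=\frac{e^{m\tau_0}}{1-mz}.
$$
So $[S(z)\sd(\hX;z)]_+=[\cS(z)\sd(e^{\tau_0}\hX;z)]_+$. The second assertion follows from \eqref{eqn:ancestor} and (F3).
\end{proof}

\subsection{The remodeling theorem for arbitrary R-charge}

\begin{theorem}\label{thm:main}
Let $\cX$ be a semi-projective toric Calabi-Yau 3-orbifold, with an outer Aganagic-Vafa brane of generic framing, and let $s\in\bZ^r$. As Laurent series in $q$,
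\begin{align*}
\check F_{g,n}[y^s]&=(-1)^{g-1+n}F^s_{g,n}&&(n>0,\ 2g-2+n>0),\\
\check F_g[y^s]&=(-1)^{g-1}F^s_g&&(g\geq2).
\end{align*}
The second identity holds for all generic $(u_1,u_2)\in\bC^2$. It remains true if we fix a set of maximal cones, omit the $p_\al$ over these cones on the left, and omit the fixed loci with a stable component at one of their fixed points on the right.
\end{theorem}

\begin{proof}
Compare Proposition \ref{prop:Agraph} with Theorem \ref{thm:Bgraph}, graph by graph. By (F2) and (F3), $\check A_\al[\hy]$ and $A^0_\al$ have the same limit at $q=0$. So the sign in Lemma \ref{lm:reduction} is $+$, and the vertices agree. By Proposition \ref{prop:match} the edges agree, and each leaf differs by $-1$. The last statement follows from Proposition \ref{prop:Agraph}(2).
\end{proof}

\section{Superpotentials and Plane Curves}\label{sec:plane}

In this section $\cX$ is smooth and $g\geq2$. Every lattice polygon occurs, since it has a regular unimodular triangulation. There is no brane, so we may use any basis of $\bZ^2$ and any cone $\si_0$. We take
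$$
\rho=(\rho_1,1,0),
$$
with $s$ supported on the generators of $\si_0$. At $u_2=0$ we then have
$$
y^sd\hx=X^{\rho_1-1}Y\,dX .
$$
Let $F_g^{\mathrm{EO}}(q)$ be the free energy of this differential, with residues taken at the zeros of $dX$ on $C_q\subset(\bC^*)^2$. If $\rho_1=1$ and $P$ is the triangle of polynomials of degree at most $d$, it is the invariant of \cite{EO07} for a general plane curve of degree $d$, with the signs of Section \ref{sec:B}.

\subsection{The A-model}
Let $n_-$ and $n_+$ be the smallest and the largest of the $n_l$. A \emph{bottom leg} (resp.\ \emph{top leg}) is a noncompact invariant curve whose edge lies at height $n_-$ (resp.\ $n_+$). On the mirror curve it gives a puncture with $X\neq0,\infty$ and $Y=0$ (resp.\ $Y=\infty$). Put
$$
\cW=\prod_lz_l^{n_l-n_-}.
$$
This monomial is $G$-invariant and has R-charge $\sum_ls_l(n_l-n_-)=1$. Its $\bT'$-weight is $u_2$, so it is invariant under the circle $\bS=\{u_2=0\}\subset\bT'$.

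On $\cQ=\cQ^s_{g,0}(\beta)$, the differential $d\cW$ gives a map
$$
\bigoplus_lH^1(C,L_l\otimes\omega^{s_l})\longrightarrow H^1(C,\omega)=\bC .
$$
This is an $\bS$-invariant cosection of the obstruction sheaf. It is surjective unless $z$ lands in the critical locus of $\cW$ \cite{CL,FJR}. Using the cosection localized virtual class \cite{KL} and its torus localization \cite{CKL}, we define
$$
F_g^\cW(q)=\sum_\beta q^\beta\int_{[\cQ^\bS]^\vir_{\mathrm{loc}}}\frac1{e_\bS(N^\vir)} .
$$
The next lemma shows that the integrals are over proper stacks. The virtual dimension of $\cQ$ is $\rho_3(2g-2)=0$, so they are rational numbers.

Let $F^\circ_g(q,f)$ be the part of $F^s_g$ that comes from the $\bT'$-fixed loci with no stable component on a bottom leg. Its coefficients are rational functions of $f=u_2/u_1$.

\begin{lemma}\label{lm:cosection}
The degeneracy locus of the cosection on $\cQ^\bS$ is proper. Each coefficient of $F_g^\circ$ is regular at $f=0$, and $F^\circ_g(q,0)=F^\cW_g(q)$.
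\end{lemma}

\begin{proof}
The locus $\cX^\bS$ consists of the torus fixed points and the invariant curves of the horizontal edges. Its noncompact components are the bottom and top legs. Every stable component of an $\bS$-fixed quasimap maps into $\cX^\bS$. A node between a fixed and a moving component cannot be smoothed equivariantly. So the degree of $\omega$ over each component of $\cX^\bS$ is locally constant on $\cQ^\bS$. Hence the locus $\cF\subset\cQ^\bS$ where no stable component maps to a bottom leg is open and closed.

Since $\cX$ is smooth, the third vertex of a triangle with a bottom edge has height $n_-+1$. So $\cW$ restricts to a coordinate on each bottom leg, and $d\cW$ does not vanish there. The cosection is therefore surjective outside $\cF$.

We claim that $\cF$ is proper. A nonconstant $G$-invariant monomial of R-charge $k$ defines a section of $\omega^k$. The monomial vanishes on the compact components of $\cX^\bS$. It vanishes on the top legs too, unless it is a power of $\prod_lz_l^{n_+-n_l}$, in which case $k<0$. So on $\cF$ the section vanishes on all stable components. It then vanishes on the bridges, where $\omega$ is trivial. Thus the quasimaps in $\cF$ land in the null cone of $\bC^r$, whose GIT quotient is proper. This proves the claim.

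On the proper stack $\cF$ the localized class pushes forward to the ordinary virtual class. Hence $F^\cW_g$ is the value at $u_2=0$ of
$$
\sum_\beta q^\beta\int_{[\cF]^\vir}\frac1{e_{\bT'}(N^\vir)} .
$$
This is regular at $u_2=0$, because $\bS$ acts on $N^\vir$ with nonzero weights. By $\bT'$-localization on $\cF$ it equals $F^\circ_g$.
\end{proof}

\subsection{The free energies of a plane curve}

\begin{theorem}\label{thm:plane}
Let $t_\nu(q)$ be the residues of $X^{\rho_1-1}YdX$ at the punctures of the top legs. For $g\geq2$, the series $F^\cW_g$ converges when the $q_a$ are small and nonzero, and
$$
(-1)^{g-1}F^\cW_g(q)=F_g^{\mathrm{EO}}(q)+\chi(\cM_g)\sum_\nu t_\nu(q)^{2-2g},
$$
where $\chi(\cM_g)$ is the orbifold Euler characteristic.
\end{theorem}

\begin{proof}
Put $(u_1,u_2)=(1,f)$.

\emph{Step 1: the ramification points.}
At $q=0$ the compactified mirror curve is nodal, with one rational component for each triangle \cite[\S5.4]{FLZ}. The three special points of a component correspond to the edges of its triangle. At these points $d\hx$ has residues $-w_i$. As a logarithmic form, $d\hx$ has exactly one zero on each component. For $f=0$ this zero lies at the special point of the horizontal edge if the triangle has one, and away from the special points otherwise.

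So the zeros of the logarithmic form $d\hx$ make up a finite cover of a neighborhood of $(q,f)=(0,0)$. The zero near a bottom puncture is a separate sheet of this cover. Remove these sheets, and let $\Phi(q,f)$ be the free energy of $y^sd\hx$ computed from the remaining zeros. By Theorem \ref{thm:main}, for generic small $f$ the Laurent expansion of $\Phi$ in $q$ is $(-1)^{g-1}F_g^\circ(q,f)$.

\emph{Step 2: regularity at $f=0$.}
The function $\Phi$ is meromorphic near $(0,0)$. Indeed, it is a symmetric rational expression in the jets of $d\hx$, $dy^s$ and $B$ at the points of a finite cover. The kernel $B$ differs from a bidifferential defined over $\bC(q)$ by products of holomorphic differentials, with coefficients that are rational in $A$-periods. The $A$-cycles are combinations of vanishing cycles, which extend to loops in the smooth locus of the central fiber. So these periods are meromorphic at $q=0$.

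Choose a monomial $q^M$ that clears the negative powers in $F^\circ_g$. Write $q^M\Phi=\Phi_1/\Phi_2$ with $\Phi_1,\Phi_2$ holomorphic. By Lemma \ref{lm:cosection}, $q^MF_g^\circ$ lies in $\bC[\![q,f]\!]$. By Step 1,
$$
\Phi_1=(-1)^{g-1}q^MF_g^\circ\,\Phi_2
$$
in this ring. Formal divisibility of convergent series implies convergent divisibility. So $q^M\Phi$ is holomorphic near $(0,0)$, and $\Phi(q,0)=(-1)^{g-1}F^\cW_g(q)$.

\emph{Step 3: the limit $f\to0$.}
Fix small nonzero $q_a$. The zeros that are not near a puncture tend to the zeros of $dX$ on $C_q$. The latter are simple. This is clear away from the nodes. Near the node of a horizontal edge, the curve is $\zeta\zeta'=\varepsilon(q)\neq0$, and $\log X$ is a holomorphic function with nonzero linear terms in both $\zeta$ and $\zeta'$. So $dX$ has two distinct zeros there. At all these zeros $dY\neq0$, because $C_q$ is smooth. Hence $dy^s\neq0$.

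Near a top puncture put $v=1/Y$. Then
$$
\hx=\mathrm{const}+cv+O(v^2)+f\log v,\qquad c\neq0 .
$$
Substitute $v=-fv'/c$ and let $f\to0$. The local involution tends to that of $\log v'-v'$ at $v'=1$, and
$$
y^sd\hx\longrightarrow-\frac{t_\nu}{v'}\,d(\log v'-v'),\qquad B\longrightarrow\frac{dv_1'\,dv_2'}{(v_1'-v_2')^2}.
$$
The kernel between this point and any other ramification point is $O(f)$.

The recursion depends continuously on the involutions, on $\omega_{0,1}$ and on $B$. The free energy is additive when the kernel between two sets of ramification points vanishes, and it is homogeneous of degree $2-2g$ in $\omega_{0,1}$. Therefore
\begin{equation}\label{eqn:constant}
(-1)^{g-1}F_g^\cW=F_g^{\mathrm{EO}}+k_g\sum_\nu t_\nu^{2-2g},
\end{equation}
where $k_g$ depends only on $g$.

\emph{Step 4: the constant.}
Take $\cX=\bC^3$, with polygon vertices $(0,0)$, $(0,1)$, $(1,1)$, and $s=(-1,0,1)$. Then $\rho=(1,1,0)$. On the curve $1+Y+XY=0$ we have $YdX=dY/Y$. So there is no ramification point, there is one top puncture, and $t=\pm1$. The right side of \eqref{eqn:constant} is $k_g$.

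The $\bS$-weights of the coordinates are $(0,-u_1,u_1)$, and $\cF=\Mbar_g$. The obstruction bundle $R^1\pi_*\omega^{-1}$ is the logarithmic tangent bundle of $\Mbar_g$. Its top Chern number is $\chi(\cM_g)$. The normal complex is $R\pi_*\mathcal O\oplus R\pi_*\omega$ with opposite weights, so by Serre duality its Euler class is $(-1)^{g-1}$. Hence $k_g=\chi(\cM_g)$.
\end{proof}

\begin{example}
Let $P$ have lattice points $(0,0)$, $(0,1)$, $(0,2)$, $(1,1)$, and let $s=(-1,0,0,1)$. Then $\cX=T^*\mathbb P^1\times\bC$. The mirror curve
$$
X=-(Y^{-1}+1+qY)
$$
is the spectral curve of the Gaussian matrix model, and $YdX$ has residues $\pm1$. Its free energy is $B_{2g}/(2g(2g-2))$; see \cite{IKT}. There is no top leg. The degree zero term of $F_g^\cW$ is the integral computed in Step 4. So in this case Theorem \ref{thm:plane} says that all invariants of nonzero degree vanish, and that
$$
\chi(\cM_g)=\frac{B_{2g}}{2g(2g-2)} .
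$$
This is the Harer-Zagier formula \cite{HZ}. A proof of it by means of Chiodo's class for $\olog^{-1}$ was first given in \cite{GLN}.
\end{example}

\end{document}
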